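\documentclass[twocolumn,prl,amssymb,amsmath,aps,floatfix]{revtex4}
\usepackage{bm}

\begin{document}

\title{Stopping x-ray pulses in nuclear media at the photoabsorption limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The highest efficiency with which M\"ossbauer nuclei can store and release an x-ray photon is determined theoretically. We show that no forward-scattering or grazing-incidence setup, under any magnetic or Doppler control, can exceed $[(\sqrt{1+R}-1)/(\sqrt{1+R}+1)]^2$, where $R$ is the ratio of nuclear resonant to electronic absorption. The bound is sharp. For $^{57}\mathrm{Fe}$ it amounts to 81\%. With fast magnetic switching, a single nuclear layer in a beryllium--diamond thin-film cavity reaches 80\%, which is more than any single-pass scheme can achieve. We also obtain the exact optimum for each pulse shape and, up to a constant factor, the number of temporal modes that can be stored at high efficiency.
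\end{abstract}

\maketitle

Over the last fifteen years M\"ossbauer nuclei have become a working platform for quantum optics with hard x-rays \cite{adams}. Their resonances are only neV wide and are available at solid density and room temperature. Experiments have demonstrated collective level shifts and transparency in thin-film cavities \cite{ralf2010,ralf2012}, slow x-ray propagation \cite{slow}, the shaping of single photons \cite{vagizov} and a memory for photon wave packets \cite{velten}.

Applications in quantum information need such a memory to be efficient, since a loss channel that transmits 50\% or less has no quantum capacity \cite{wolf}. Two losses cannot be avoided. The excited nucleus decays, and the electrons that surround it absorb x-rays. The first loss favors short pulses and thick targets, the second the opposite. Proposals so far treat one setup at a time and often leave out photoabsorption. It has therefore remained open how much of the loss is due to the protocol and how much to the material.

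In this Letter, we derive the efficiency limit set by the material and show how to reach it. The limit follows from a power balance that holds at every instant, whatever the sample structure and the control. It is attained by a magnetically switched thin-film cavity whose mirrors do not absorb. We give an explicit layer design that comes within one percentage point of it for $^{57}\mathrm{Fe}$. The same power balance yields the optimum for a prescribed waveform and a bound on multimode storage.

Nuclear excitation was first stored by switching a hyperfine field in forward scattering \cite{shvydko,liao}. Kong and P\'alffy \cite{kong} proposed to stop an entire narrow-band pulse in a thin-film cavity, with the hyperfine splitting acting as the control field of electromagnetically induced transparency. Their prediction of complete storage rests on a lossless propagation equation. Later schemes use frequency combs \cite{zhang,shi25,shi26} or pulsed magnetic fields \cite{bai}. We also draw on ideas from optics, namely optimal storage by time reversal and fast control pulses \cite{gorshkov}, dynamical impedance matching \cite{fyl,dilley,korotkov}, and geometry-independent material bounds for stationary fields \cite{tamagnone,miller}. An expression of the same form as our long-pulse limit is known for one emitter in a single-mode cavity with internal loss \cite{goto}. Here it is shown to bind all structures and controls.

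We consider weak pulses and equally populated ground sublevels. The coherences between ground and excited sublevels, eight for $^{57}\mathrm{Fe}$, form a vector $\rho(\vec r,t)$. It is normalized such that $n=\|\rho\|^2=\int|\rho|^2d^3r$ is the number of excitations. With $|\mathcal E|^2$ the photon flux density, the Maxwell-Bloch theory \cite{ralfbook,hannon} gives
\begin{equation}
\partial_t\rho=-\Big[\frac{\gamma}{2}+iH(\vec r,t)\Big]\rho+F,\qquad F=igD\mathcal E .
\label{bloch}
\end{equation}
Here $\gamma$ is the nuclear decay rate and $D$ is an isometry built from Clebsch-Gordan coefficients. The coupling is $g^2=\gamma\alpha_n/4$, with $\alpha_n(\vec r)$ the resonant absorption coefficient of the unsplit line. The Hermitian matrix $H$ is arbitrary. It covers hyperfine fields of any strength, direction and time dependence, as well as Doppler shifts.

The electronic response of the sample and its mirrors is taken to be linear, passive and instantaneous on the nuclear time scale, which excludes macroscopic delay lines. We use the paraxial description appropriate for forward scattering and grazing incidence. The electronic absorption coefficient obeys $\alpha_e\ge\alpha_n/R$ everywhere, with
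\begin{equation}
R=f_{\rm LM}\,\sigma_0/\sigma_e .
\end{equation}
For the 14.4~keV line of $^{57}\mathrm{Fe}$ we adopt the Lamb-M\"ossbauer factor $f_{\rm LM}=0.8$, the resonant cross section $\sigma_0=2.56\times10^{-18}\,\mathrm{cm}^2$ and the electronic cross section $\sigma_e=5.9\times10^{-21}\,\mathrm{cm}^2$. Then $R=347$, and $1/\gamma=141$~ns.

The photon flux entering the device, $P_{\rm in}$, exceeds the flux leaving it, $P_{\rm out}$, by the electronic absorption $P_e=\int\alpha_e|\mathcal E|^2d^3r$ and the transfer to the nuclei, $2\,\mathrm{Re}\langle\rho,F\rangle=\dot n+\gamma n$. A field that drives the nuclei also ionizes their atoms, so that $P_e\ge4\|F\|^2/G$ with $G=R\gamma$. Hence
\begin{equation}
P_{\rm in}-P_{\rm out}\ge2\,\mathrm{Re}\langle\rho,F\rangle+\frac4G\|F\|^2 ,
\label{balance}
\end{equation}
see also the Supplementary Material. Neither the geometry nor the control appears in this inequality.

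Let the incident pulse be confined to $-T_1<t<0$, and let photons be collected during $\tau<t<\tau+T_2$, so that $\tau\ge0$ is the storage time. Our central result is that the collected fraction $\eta$ obeys
\begin{align}
\eta&\le w(T_1)\,w(T_2)\,e^{-\gamma\tau},\label{main}\\
w(T)&=\frac{R}{R+2+2q\coth(q\gamma T/2)},\quad q=\sqrt{1+R}.\nonumber
\end{align}
To prove it, we add and subtract $2\mu\,\mathrm{Re}\langle\rho,F\rangle$ in Eq.~(\ref{balance}), with a real function $\mu(t)$, and complete the square in $F$:
\begin{equation}
P_{\rm in}-P_{\rm out}\ge\mu(\dot n+\gamma n)-\frac G4(1-\mu)^2n .
\label{square}
\end{equation}
The right-hand side equals $d(\mu n)/dt$ if
\begin{equation}
\dot\mu=\gamma\mu-\frac G4(1-\mu)^2 .
\end{equation}
This equation is solved by $\mu=1/w(t-t_0)$ for $t>t_0$ and by $\mu=w(t_0-t)$ for $t<t_0$. We integrate over the input window with the first solution, using $n(-T_1)=0$, and let $t_0$ approach $-T_1$ from below. This gives $n(0)\le w(T_1)\int P_{\rm in}dt$. During storage $P_{\rm in}=0$, so Eq.~(\ref{balance}) implies $n(\tau)\le e^{-\gamma\tau}n(0)$. The second solution with $t_0=\tau+T_2$ vanishes at the end of the output window and gives $\int P_{\rm out}dt\le w(T_2)n(\tau)$. The three inequalities combine to Eq.~(\ref{main}).

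Since $w(T)$ increases with $T$, pulses of any duration obey
\begin{equation}
\eta\le w_\infty^2e^{-\gamma\tau},\qquad w_\infty=\frac{q-1}{q+1}.
\label{limit}
\end{equation}
For $^{57}\mathrm{Fe}$, $q=18.65$ and $w_\infty^2=0.807$. The 50\% threshold can be passed only if $R>32.9$. For $^{73}\mathrm{Ge}$, with a cross section ratio of 15 \cite{shi25}, no protocol in these geometries exceeds 36\%.

We now show that the limit can be reached. As in Ref.~\cite{kong}, we take a thin nuclear layer in a cavity at its resonant angle, with the magnetic field oriented such that only the two $\Delta m=0$ transitions are driven. The field shifts them by $\pm\phi(t)$. Their symmetric combination $b$ radiates, and the antisymmetric one $d$ is dark. The cavity model of Ref.~\cite{heeg} reduces to
\begin{align}
\dot b&=-\tfrac12(\gamma+\Gamma)b-\phi d+\sqrt{\Gamma(1-u)}\,a_{\rm in},\nonumber\\
\dot d&=-\tfrac12\gamma d+\phi b,\label{cavity}\\
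a_{\rm out}&=(1-2u)a_{\rm in}-\sqrt{\Gamma(1-u)}\,b .\nonumber
\end{align}
Here $\Gamma$ is the collective decay rate and $u=1-\kappa_R/\kappa$ is the share of the cavity loss $\kappa$ that does not feed the reflected beam. If only the nuclear layer absorbs, Eq.~(\ref{balance}) is an equality and $\Gamma=Gu$.

With $\phi=0$, a photon with $a_{\rm in}\propto e^{(\Gamma+\gamma)t/2}$ for $t<0$ is transferred to $b$ with probability $(1-u)\Gamma/(\Gamma+\gamma)$. A short magnetic pulse of area $\int\phi\,dt=\pi/2$ then moves the excitation to $d$. An opposite pulse at any later time $\tau$ returns it to $b$, from where it is emitted into the beam with the same probability. For $u=1/(q+1)$, and thus $\Gamma=(q-1)\gamma$, this probability equals $w_\infty$, and Eq.~(\ref{limit}) is saturated. The optimal intensity rises with the time constant $1/(q\gamma)=7.6$~ns. The retrieved pulse is its mirror image in time, with a mean delay of $\tau+15$~ns.

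Real mirrors absorb, and light elements are known to be favorable in this respect \cite{diekmann}. We propose the structure Be(14.4~nm)/$^{57}$Fe(1~nm)/Be(10.2~nm) on diamond, at a grazing angle $\theta=2.35$~mrad. The diamond reflects totally and the upper layer is a quarter-wave coating. For a structure of this kind, the efficiency of retrieval into the mirror-image mode can be found without a single-mode approximation:
\begin{equation}
\eta=w_\infty^2e^{-\gamma\tau}\Big|\frac{q\alpha_e}{\theta}\int_{\rm Fe}\psi^2dx\Big|^2 .
\label{layer}
\end{equation}
The function $\psi(x)$ is the depth profile of the field for unit incident amplitude, calculated with the absorption of iron multiplied by $q$. In our design Be and diamond together absorb about 0.3\% of the pulse, and $\eta=0.80\,e^{-\gamma\tau}$. The efficiency stays above 50\% up to $\tau=66$~ns.

Short, strong magnetic pulses are not essential. If $|\phi|$ is limited to $32\gamma$, or about 33~T, Eqs.~(\ref{cavity}) still allow $\eta\ge0.75\,e^{-\gamma\tau}$. For weaker fields, consider the two pulses
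\begin{equation}
\phi(t)=-\mathrm{sgn}(t)\,\frac\Gamma2\,\mathrm{sech}\Big[\frac\Gamma2\Big(|t|-\frac{t_s}2\Big)\Big].
\label{sech}
\end{equation}
They turn the input $e^{-\gamma t/2}\,\mathrm{sech}[\Gamma(t+t_s/2)/2]$ into a copy delayed by $t_s$, apart from tails cut off at $t=0$. For well-separated pulses the efficiency is $(1-u)^2e^{-\gamma t_s}=0.90\,e^{-\gamma t_s}$. The peak field is 9~T and the x-ray pulse lasts 28~ns, both comparable to the values in Ref.~\cite{kong}. At $t_s=100$~ns we obtain 44\%, where nuclear decay alone would leave 49\%.

The optimum can also be found for a prescribed waveform. For an incident flux $P_{\rm in}(t)$, no device stores more than $n=y^2$, where $y$ starts from zero and solves
\begin{equation}
\dot y=-\Big(\frac\gamma2+\frac G4\Big)y+\frac{\sqrt G}{2}\sqrt{P_{\rm in}+\frac G4y^2}.
\label{shape}
\end{equation}
Retrieval into a prescribed mode is bounded by the same equation for the time-reversed waveform. A cavity with a tunable coupling $\kappa_R(t)$ attains both bounds for every pulse. In particular, Eq.~(\ref{main}) is sharp for all $T_1$ and $T_2$.

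Next we ask how many pulses can be held at once. Suppose that every superposition of $M$ orthogonal temporal modes of one beam is stored and returned into one beam with efficiency at least $\eta$. By a beam we mean a single spatial and polarization mode. Then, for any structure and control,
\begin{equation}
M\le\frac{R\,(1-\sqrt\eta)^2}{64\,(\eta^{1/4}-\arctan\eta^{1/4})^2}.
\label{upper}
\end{equation}
Conversely, a cavity layer divided into separately switched parts reaches, for short storage times, every
\begin{equation}
M<\frac{R\,(1-\sqrt\eta)^2}{4\sqrt\eta}.
\label{lower}
\end{equation}
The ratio of the two expressions tends to 1.36 as $\eta\to1$. At $\eta=50\%$, the largest number of modes that $^{57}\mathrm{Fe}$ can hold lies between 10 and 23.

In practice, our numbers presuppose sharp interfaces and a line of natural width that is unsplit at zero field. Broadening, or dilution of the iron in a nonmagnetic alloy, will lower them. As in Refs.~\cite{kong,bai}, fields of many Tesla must be switched within nanoseconds to tens of nanoseconds. The tunable coupler and the subdivided layer serve to show that the bounds are tight, and we do not claim that they can be built today. Finally, Bragg geometries lie outside the paraxial description, because the Borrmann effect can place the atoms at nodes of the electric field \cite{hannon,shi25}. Thermal motion limits this gain. For a magnetic dipole transition, our upper bounds hold in any geometry once $R$ is replaced by
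\begin{equation}
R_B=\frac{2\sigma_0}{\sigma_e\ln(1/f_{\rm LM})}.
\label{bragg}
\end{equation}
For $^{57}\mathrm{Fe}$ this gives 94\%. We do not know whether that value can be approached.

We now compare with earlier schemes. The Pd cavity of Ref.~\cite{kong} has $\Gamma=18.1\gamma$, close to our value, but $u=0.33$ instead of $0.05$. No magnetic control can raise its efficiency above 41\%. The pulsed-field scheme of Ref.~\cite{bai} gives nearly 55\% when losses are neglected. The highest on-demand efficiencies that we know of are those of Shi \emph{et al.} \cite{shi26}, calculated for Gaussian pulses shorter than ours. They are 58\% at a delay of 4~ns and 46\% at 14~ns for three absorbers, and up to 72\% at 15~ns for six. As the authors point out, these values omit photoabsorption, which contributes a factor $e^{-\xi/R}$ for a total resonant thickness $\xi$. With their $\xi=515$ and $\xi=180$, the first two values become 13\% and 27\%. More generally, every single-pass forward-scattering memory obeys
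\begin{equation}
\eta\le e^{-\xi/R}\Big(\frac{\xi}{\xi+4}\Big)^2e^{-\gamma\tau},
\label{forward}
\end{equation}
whose prefactor is at most 0.743 for $^{57}\mathrm{Fe}$. The cavity proposed here, with photoabsorption included, therefore outperforms all forward comb, echo and switching protocols, however they are optimized.

To conclude, one material constant fixes the best possible efficiency of x-ray storage at forward or grazing incidence, and a single magnetically switched layer suffices to reach it. Within these geometries and for $^{57}\mathrm{Fe}$, less than one percentage point is left for better structures or protocols. Substantial further gains must come from changing the ratio $R$ itself, for instance by cooling the sample or by using Borrmann modes.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\large\bf Supplementary Material}\end{center}

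All numerical values are evaluated from the closed expressions given here.

\section*{Power balance and time reversal}

For equal populations the ground-state density matrix is proportional to the identity and is unaffected by any control. To first order in the field, the block of coherences evolves under $\rho\mapsto H_e\rho-\rho H_g$, where $H_e$ and $H_g$ are the Hamiltonians of the two manifolds. This map is Hermitian in the trace inner product. A Doppler shift adds a scalar to it, and the sum is $H$. The polarization components of the transition operator are orthogonal and of equal norm, so $D$ is an isometry. In the steady state with $H=0$, Eq.~(\ref{bloch}) gives $\gamma|\rho|^2=4g^2|\mathcal E|^2/\gamma$. Equating this to $\alpha_n|\mathcal E|^2$ fixes $g$. We neglect interference between internal conversion and the photoeffect, which would matter for electric dipole lines such as that of $^{181}$Ta.

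The nuclei enter the wave equation through the source $igD^\dagger\rho$. The energy stored in the field is negligible, so Poynting's theorem reads $P_{\rm in}-P_{\rm out}=P_e+2\,\mathrm{Re}\langle\rho,F\rangle$. Together with
\begin{equation}
\|F\|^2=\frac\gamma4\int\alpha_n|\mathcal E|^2d^3r\le\frac G4P_e ,
\label{cost}
\end{equation}
this gives Eq.~(\ref{balance}).

Let $a_{\rm in}$ and $a_{\rm out}$ collect the amplitudes of all beams, and set $z=\sqrt G\rho/2$. Adding $\|z\|^2$ to both sides turns Eq.~(\ref{balance}) into
\begin{equation}
|a_{\rm out}|^2+\|z+2F/\sqrt G\|^2\le|a_{\rm in}|^2+\|z\|^2 .
\end{equation}
At each time, $a_{\rm out}$ and $F$ depend linearly on $a_{\rm in}$ and $\rho$. There is thus a linear contraction $S(t)$ that maps $(a_{\rm in},z)$ to $(a_{\rm out},z+2F/\sqrt G)$. In terms of its blocks,
\begin{equation}
\dot\rho=-\Big(\frac\gamma2+\frac G4+iH\Big)\rho+\frac{\sqrt G}2\,(S_{21}a_{\rm in}+S_{22}z),\qquad a_{\rm out}=S_{11}a_{\rm in}+S_{12}z .
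\label{contraction}
\end{equation}
Conversely, every system of this form obeys Eq.~(\ref{balance}). The adjoint equations, read backwards in time, have the same form with $S\to S^\dagger$ and $H\to-H$, and $S^\dagger$ is again a contraction. The adjoint of a retrieval map $\rho(\tau)\mapsto a_{\rm out}$ is therefore the storage map of another system obeying Eq.~(\ref{balance}). Every bound on storage that follows from Eq.~(\ref{balance}) thus applies to retrieval as well.

\section*{Cavity dynamics}

In the bad-cavity limit and with suitable phases, the cavity amplitude $a$ obeys $\kappa a=\sqrt{2\kappa_R}\,a_{\rm in}-g_cb$. The nuclei are driven by $F=g_ca$, and $a_{\rm out}=-a_{\rm in}+\sqrt{2\kappa_R}\,a$ \cite{heeg}. Eliminating $a$ yields Eqs.~(\ref{cavity}) with $\Gamma=2g_c^2/\kappa$. The electronic absorption is $P_e=2(\kappa-\kappa_R)|a|^2$. If it occurs only in the nuclear layer, Eq.~(\ref{cost}) is an equality, which gives $\Gamma=Gu$.

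\emph{Fixed cavity.} Under any uniform control,
\begin{equation}
\dot n=-\gamma n-\Gamma|b|^2+2\sqrt{\Gamma(1-u)}\,\mathrm{Re}(b^*a_{\rm in}),\qquad n\ge|b|^2 .
\end{equation}
Write $\zeta=(1-u)\Gamma/(\Gamma+\gamma)$. Maximizing over $b$ gives $\dot n\le\zeta|a_{\rm in}|^2$. Without input, $|a_{\rm out}|^2=(1-u)\Gamma|b|^2\le-\zeta\dot n$. Hence $\eta\le\zeta^2$. In the notation of Ref.~\cite{kong}, $g_c^2=\frac23N|g|^2$ with $\sqrt N|g|=2500\gamma$, $\kappa=4.6\times10^5\gamma$ and $\kappa_R=3.1\times10^5\gamma$. These values give $\Gamma=18.1\gamma$, $1-u=0.674$ and $\zeta^2=0.41$.

\emph{Bounded field.} Start from $(b,d)=(0,1)$ and apply $\phi=-\phi_0$. With $\Omega=(\phi_0^2-\Gamma^2/16)^{1/2}$,
\begin{equation}
b=\frac{\phi_0}\Omega e^{-(\Gamma+2\gamma)t/4}\sin\Omega t,\qquad d=e^{-(\Gamma+2\gamma)t/4}\Big(\cos\Omega t+\frac\Gamma{4\Omega}\sin\Omega t\Big).
\end{equation}
We switch the field off when $d$ vanishes, at $t_1=[\pi/2+\arctan(\Gamma/4\Omega)]/\Omega$. At this moment $n=e^{-(\Gamma/2+\gamma)t_1}$, and afterwards $n$ decays at the rate $\Gamma+\gamma$. The retrieval efficiency is
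\begin{equation}
(1-u)\Big(1-\gamma\int_0^\infty n\,dt\Big)\ge(1-u)\Big[1-\gamma t_1-\frac{\gamma}{\Gamma+\gamma}e^{-(\Gamma/2+\gamma)t_1}\Big].
\end{equation}
For $u=1/(q+1)$ and $\phi_0=32\gamma$ we have $\gamma t_1=0.0539$, and the right-hand side is $0.868$. The time-reversed process stores with the same efficiency, and $0.868^2>0.75$.

\emph{Smooth pulses.} The factor $e^{-\gamma t/2}$ in all amplitudes removes $\gamma$ from Eqs.~(\ref{cavity}). Let $v=\Gamma(|t|-t_s/2)/2$. For the control (\ref{sech}), substitution shows that
\begin{equation}
b=\tfrac12e^{-\gamma t/2}\,\mathrm{sech}\,v,\qquad d=\tfrac12e^{-\gamma t/2}(1-\tanh v)
\end{equation}
is an exact solution, with $a_{\rm in}=\sqrt{\Gamma/(1-u)}\,b$ for $t<0$ and $a_{\rm in}=0$ for $t>0$. For $t>0$ the output is $-\sqrt{\Gamma(1-u)}\,b$. Therefore
\begin{equation}
\eta=(1-u)^2e^{-\gamma t_s}\,\frac{\int_{-t_s/2}^\infty e^{-\gamma t}\,\mathrm{sech}^2(\Gamma t/2)\,dt}{\int_{-\infty}^{t_s/2}e^{-\gamma t}\,\mathrm{sech}^2(\Gamma t/2)\,dt}
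\ge(1-u)^2e^{-\gamma t_s}\Big[1-\frac{\Gamma e^{-(\Gamma-\gamma)t_s/2}}{\Gamma-\gamma}\Big].
\end{equation}
We used that the integral over all times is at least $4/\Gamma$, and that $\mathrm{sech}^2(\Gamma t/2)\le4e^{\Gamma t}$. The bracket is $0.997$ at $t_s=100$~ns.

\emph{Arbitrary waveforms.} Since $S$ is a contraction, Eq.~(\ref{contraction}) shows that the derivative of $\|\rho\|$ is at most the right-hand side of Eq.~(\ref{shape}) evaluated at $y=\|\rho\|$. That expression is Lipschitz in $y$, so the comparison theorem gives $\|\rho\|\le y$. Now let $\kappa_R$ vary at fixed internal loss, with $\phi=0$ and $1-2u=\cos\chi$. For $a_{\rm in}=\sqrt{P_{\rm in}}$, Eqs.~(\ref{cavity}) become
\begin{equation}
\dot b=-\Big(\frac\gamma2+\frac G4\Big)b+\frac{\sqrt G}2\Big(\frac{\sqrt G}2\,b\cos\chi+\sqrt{P_{\rm in}}\sin\chi\Big).
\end{equation}
The choice $\tan\chi=2\sqrt{P_{\rm in}}/(\sqrt G\,b)$ reproduces Eq.~(\ref{shape}). A time-dependent phase of the pulse can be followed by a Doppler shift, and retrieval follows by time reversal.

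Finally, take $n=\sinh^2[q\gamma(t+T)/2]$ on $-T<t<0$, and the pulse $P_{\rm in}=j+j^2/(Gn)$ with $j=\dot n+\gamma n$. Then $y=\sqrt n$ solves Eq.~(\ref{shape}). For $\mu=1/w(t+T)$ one has $j=G(\mu-1)n/2$, and hence $P_{\rm in}=d(\mu n)/dt$. This pulse is stored with efficiency exactly $w(T)$.

\section*{The layered structure}

Let $x$ be the height in the stack, $k$ the x-ray wave number and $1-\delta+i\beta$ the refractive index, so that $\alpha_e=2k\beta$. The field obeys
\begin{equation}
\mathcal E''+k^2p^2\mathcal E=-2kg\,b,\qquad p^2=\theta^2-2\delta+2i\beta ,
\end{equation}
where $b(x,t)$ is the radiating component of $\rho$. At $\phi=0$ it satisfies $\dot b=-\gamma b/2+ig\mathcal E$.

For the input $\sqrt\lambda\,e^{\lambda t/2}$ with $\lambda=q\gamma$, we have $b=2ig\mathcal E/(\lambda+\gamma)$. The nuclei then multiply $\beta_{\rm Fe}$ by $1+G/(\lambda+\gamma)=q$. This defines $\psi$, and $b(x,0)=2ig\sqrt\lambda\,\psi/(\lambda+\gamma)$. We choose the layers such that the reflection vanishes at this complex frequency, as in virtual absorption \cite{baranov}.

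The two magnetic pulses act equally at all depths. They interrupt the evolution for a time $\tau$ and multiply $b$ by $e^{-\gamma\tau/2}$. The overlap of the subsequent emission with $\sqrt\lambda\,e^{-\lambda t/2}$ is $\sqrt\lambda$ times its Laplace transform at $\lambda/2$. The transformed field obeys the same equation as $\psi$, with the additional source $b_s=2e^{-\gamma\tau/2}b(x,0)/(\lambda+\gamma)$. By reciprocity its outgoing amplitude is $(i/\theta)\int g\psi b_s\,dx$. The overlap is thus
\begin{equation}
-\frac{\lambda G}{(\lambda+\gamma)^2}\,\frac{\alpha_e}\theta\,e^{-\gamma\tau/2}\int_{\rm Fe}\psi^2dx .
\end{equation}
Since $\lambda G/(\lambda+\gamma)^2=qw_\infty$, this proves Eq.~(\ref{layer}).

We use $k=73.04\,\mathrm{nm}^{-1}$ and the following representative values of $(\delta,\beta)$ in units of $10^{-6}$: $(7.42,\,0.343)$ for Fe, $(1.64,\,4.1\times10^{-4})$ for Be and $(3.51,\,2.1\times10^{-3})$ for diamond. The last two absorptions are treated to first order. In units of mrad, $p=1.4975$ in Be, $p=1.2237\,i$ in diamond and $p^2=-9.32+12.80\,i$ in Fe.

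The admittance $Y=i\psi'/(k\psi)$ equals $\theta$ for a purely incoming wave. In the lower Be layer $\psi\propto\cos(kpx-0.685)$, with $x=0$ at the diamond surface. This gives $Y=-0.688\,i$ at the lower face of the iron. Across a layer of thickness $\ell$, the field is multiplied by $\cos kp\ell-i(Y/p)\sin kp\ell$, and $Y\psi$ becomes $(Y\cos kp\ell-ip\sin kp\ell)\psi$. For the iron, the factor is $0.974-0.034\,i$, and $Y=0.951+0.003\,i$ at the upper face. The quarter-wave coating transforms this into $p^2/Y\simeq2.357$. The reflection amplitude is therefore below $0.002$.

The intensity $|\psi|^2$ is at most $2.47$ in the coating and $3.15$ in the lower Be layer. It is $1.89$ at the diamond surface, below which it decays over $5.6$~nm. Each layer absorbs the fraction $(2k\beta/\theta)\int|\psi|^2dx$, which is at most $0.18\%$ for Be and $0.14\%$ for diamond. The remainder is $(q\alpha_e/\theta)\int_{\rm Fe}|\psi|^2dx$. The phase of $\psi$ varies by $0.035$ across the iron, so $|\int\psi^2dx|\ge\cos(0.035)\int|\psi|^2dx$. The modulus in Eq.~(\ref{layer}) thus exceeds $0.996$, and $\eta\ge0.80\,e^{-\gamma\tau}$. The field is uniform across the iron to a few percent, which also justifies using Eqs.~(\ref{cavity}) for this structure.

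\section*{Multimode storage}

\emph{Upper bound.} Let the row vector $f(t)$ contain $M$ orthonormal input modes supported on $t<0$. For $c\in\mathbb C^M$, the input $f(t)c$ produces the nuclear state $X(t)c$ and the drive $F(t)c$. Define the $M\times M$ matrices $N=X^\dagger X$ and $J=X^\dagger F+F^\dagger X$. Equations (\ref{bloch}) and (\ref{balance}) give
\begin{equation}
\dot N=J-\gamma N,\qquad J+\frac4GF^\dagger F\le f^\dagger f .
\label{matrix}
\end{equation}
It follows that the eigenvalues $n_i$ of $N$ lie in $[0,1]$. Moreover, $J$ has at most one positive eigenvalue, because $f^\dagger f$ has rank at most one.

Let $\Phi=\ln\det(1+N)$ and $Z=(1+N)^{-1/2}J(1+N)^{-1/2}$. The matrix $Z$ also has at most one positive eigenvalue, so
\begin{equation}
\dot\Phi\le\mathrm{tr}\,Z\le\|Z\|_2 ,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. Write $X=\sum_i\sqrt{n_i}\,|e_i\rangle\langle i|$ with orthonormal $e_i$, and $F_{ij}=\langle e_i|F|j\rangle$. Then $J_{ij}=\sqrt{n_i}F_{ij}+\sqrt{n_j}F_{ji}^*$, and therefore $|J_{ij}|^2\le(n_i+n_j)(|F_{ij}|^2+|F_{ji}|^2)$. Since $(1-n_i)(1-n_j)\ge0$, we also have $(1+n_i)(1+n_j)\ge2(n_i+n_j)$. Hence
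\begin{equation}
\|Z\|_2^2=\sum_{ij}\frac{|J_{ij}|^2}{(1+n_i)(1+n_j)}\le\|F\|_2^2,\qquad\text{so that}\qquad\dot\Phi\le\|F\|_2 .
\end{equation}

We now take the trace of Eq.~(\ref{matrix}) and integrate. The inequality of arithmetic and geometric means gives $\mathrm{tr}\,N\ge M(e^{\Phi/M}-1)$, and thus
\begin{align}
M-\mathrm{tr}\,N(0)&\ge\int_{-\infty}^0\Big(\gamma\,\mathrm{tr}\,N+\frac4G\|F\|_2^2\Big)dt
\ge\frac4{\sqrt R}\int_{-\infty}^0\sqrt{\mathrm{tr}\,N}\;\|F\|_2\,dt\nonumber\\
&\ge4\sqrt{\frac MR}\int_0^{\Phi(0)}\sqrt{e^{\Phi/M}-1}\;d\Phi
=8M\sqrt{\frac MR}\,(s-\arctan s),
\end{align}
with $s^2=e^{\Phi(0)/M}-1$. Let $\bar w=[\det N(0)]^{1/M}$. Then $\mathrm{tr}\,N(0)\ge M\bar w$, and Minkowski's determinant inequality gives $s^2\ge\bar w$. We obtain
\begin{equation}
\bar w+8\sqrt{M/R}\,\big(\sqrt{\bar w}-\arctan\sqrt{\bar w}\big)\le1 .
\label{geomean}
\end{equation}
The left-hand side increases with $\bar w$. Hence $\bar w\le w_M$, where $w_M$ is the value that gives equality.

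Let $B$ map the nuclear state at $t=0$ to the collected output, and let $V$ be an isometry from $\mathbb C^M$ onto the range of $BX(0)$. By time reversal, $B^\dagger V$ is a storage map for $M$ orthonormal modes of one beam, so Eq.~(\ref{geomean}) applies to it too. If every input is returned with efficiency at least $\eta$, the Cauchy-Schwarz inequality for determinants gives
\begin{equation}
\eta^M\le|\det V^\dagger BX(0)|^2\le\det(V^\dagger BB^\dagger V)\,\det N(0)\le w_M^{2M}.
\end{equation}
Thus $\bar w=\sqrt\eta$ satisfies Eq.~(\ref{geomean}), which is Eq.~(\ref{upper}).

\emph{Protocol.} Divide the layer into $K\ge M$ equal parts that see the same cavity field, with $K$ a power of two. Let $h_{mi}=\pm1$ be a $K\times K$ Hadamard matrix. Only the uniform component of the amplitudes $b_i$ couples to the cavity. Consider the stored state $d_i=\sum_mc_mh_{mi}/\sqrt K$, with $b_i=0$.

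A short pulse of area $h_{mi}\pi/2$ on each part $i$ maps $c_m$ onto the uniform component of $b$. It maps every other $c_{m'}$ onto the pattern $h_{mi}h_{m'i}$, which is orthogonal to the uniform one and does not radiate. After a time $\Delta t$ the opposite pulse restores the original patterns. We cycle through $m=1,\dots,M$, so that each $c_m$ radiates only in its own time slots and the output modes are orthogonal.

When a mode has been coupled for a total time $t'$, the elapsed time is at most $M(t'+\Delta t)$. Its retrieval efficiency is therefore at least
\begin{equation}
(1-u)\int_0^\infty\Gamma e^{-\Gamma t'-\gamma M(t'+\Delta t)}dt'=(1-u)\frac{\Gamma}{\Gamma+M\gamma}\,e^{-M\gamma\Delta t}.
\end{equation}
Storage is the time-reversed process. For $\Delta t\to0$ and the best $u$, each step has efficiency $(q_M-1)/(q_M+1)$ with $q_M=\sqrt{1+R/M}$. This exceeds $\sqrt\eta$ precisely when Eq.~(\ref{lower}) holds.

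\section*{Forward scattering and Bragg geometries}

In a single pass along $x$, we divide $\mathcal E$ and $\rho$ by $\exp(-\frac12\int_0^x\alpha_edx')$. This removes photoabsorption from the equations, and leaves an overall factor of at most $e^{-\xi/R}$ in the output intensity, where $\xi=\int\alpha_ndx$. In the remaining problem, $a_{\rm out}=a_{\rm in}+c$ with $c=i\int gD^\dagger\rho\,dx$. The Cauchy-Schwarz inequality gives $|c|^2\le\gamma\xi n/4$. From $\dot n+\gamma n=|a_{\rm in}|^2-|a_{\rm out}|^2$ we find
\begin{equation}
\dot n\le2|a_{\rm in}||c|-\Big(1+\frac4\xi\Big)|c|^2\le\frac\xi{\xi+4}|a_{\rm in}|^2 .
\end{equation}
Without input, the first inequality gives $|a_{\rm out}|^2\le-\dot n\,\xi/(\xi+4)$. This proves Eq.~(\ref{forward}). Its maximum lies at $\xi(\xi+4)=8R$, that is, at $\xi=50.7$ for $^{57}\mathrm{Fe}$.

For a general geometry we keep the vector fields $\vec E$ and $\vec B$, scaled such that $|\vec E|^2=|\vec B|^2$ is the photon flux density of a plane wave. Let $\langle\cdot\rangle$ denote the average over the thermal displacement $\vec s$ of an atom. We take it to be an isotropic Gaussian with variance $v$ per axis, so that $f_{\rm LM}=e^{-k^2v}$. We treat photoabsorption as an electric dipole process at the position of the nucleus, with rate $\sigma_e\langle|\vec E|^2\rangle$. A magnetic dipole transition is driven coherently by $\langle\vec B\rangle$, and each nucleus contributes $\gamma\sigma_0|\langle\vec B\rangle|^2/4$ to $\|F\|^2$.

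The functions $s_i/\sqrt v$ are orthonormal, and integration by parts gives $\langle s_iE_j\rangle=v\langle\partial_iE_j\rangle$. Bessel's inequality and Faraday's law then yield
\begin{equation}
\langle|\vec E|^2\rangle\ge v\sum_{ij}|\langle\partial_iE_j\rangle|^2\ge\frac v2\,|\langle\nabla\times\vec E\rangle|^2=\frac{k^2v}2\,|\langle\vec B\rangle|^2 .
\end{equation}
Summing over the nuclei gives $\|F\|^2\le R_B\gamma P_e/4$, with $R_B$ as in Eq.~(\ref{bragg}). This replaces Eq.~(\ref{cost}), and Eqs.~(\ref{main}), (\ref{limit}), (\ref{shape}) and (\ref{upper}) follow as upper bounds with $R_B$ in place of $R$. For $^{57}\mathrm{Fe}$, $R_B=3.9\times10^3$.

\end{document}
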